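\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of the LIL for smooth functions]{A short proof of the Law of the Iterated Logarithm for smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Law of the Iterated Logarithm of Llorente and Nicolau for smooth functions in the upper half-space is deduced from a single application of the divergence theorem. No martingales are needed. The proof gives an absolute constant and shows that the averaging condition on the gauge function can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

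This note concerns the vertical growth of smooth functions in the half-space $\R^{d+1}_+=\{(x,y): x\in\R^d,\ y>0\}$ whose derivatives satisfy size conditions. The model case is that of \textit{Bloch} functions, those for which $y|\nabla u(x,y)|$ is bounded by some constant $B$. Integration along a vertical line gives $u(x,y)=O(\log(1/y))$ as $y\to0$. Makarov's \textit{Law of the Iterated Logarithm} (LIL), first proved in the unit disc \cite{M,M2}, says that harmonicity forces much slower growth along almost every line. We refer to \cite{BM,LL} for higher dimensions.

\begin{thmx}\label{mak}
If $u$ is harmonic in $\R^{d+1}_+$ and $y|\nabla u|\le B$, then
$$
\limsup_{y\to0}\frac{|u(x,y)|}{\sqrt{\log(1/y)\log\log\log(1/y)}}\le C(d,B)
$$
for almost every $x\in\R^d$.
\end{thmx}

Growth estimates for non-harmonic functions were studied in \cite{GK,GKLN,FM}. Recently, Llorente and Nicolau \cite{LN} found an extension of Theorem \ref{mak} in which harmonicity is replaced by a bound on $\nabla\Delta u$. Given $\psi,\varepsilon:(0,1]\to(0,+\infty)$, let $\mathcal B_{\psi,\varepsilon}$ be their class of functions $u\in C^3(\R^{d+1}_+)$ such that
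$$
y|\nabla u(x,y)|\le\psi(y),\qquad y^3|\nabla\Delta u(x,y)|\le\varepsilon(y),\qquad x\in\R^d,\ 0<y\le1 .
$$
They impose three conditions on the gauges, the last one for some $A>0$:
\begin{gather}
\psi\ \text{is non-increasing},\label{nonincr}\\
\varepsilon\le\psi,\label{epsipsi}\\
\frac1y\int_0^y\psi(t)\,dt\le A\psi(y),\qquad 0<y\le1.\label{average}
\end{gather}
Growth is measured by means of the \textit{square function}
$$
\Psi(y)=\int_y^1\frac{\psi^2(t)}{t}\,dt,\qquad 0<y\le 1 .
$$
Theorem 1.1 of \cite{LN} asserts that, under \eqref{nonincr}, \eqref{epsipsi} and \eqref{average}, estimate \eqref{mainlil} below holds with a constant depending on $d$, $\psi$ and $\varepsilon$. We prove it in the following stronger form, in which \eqref{average} is not assumed.

\begin{theorem}\label{main}
Let $\psi,\varepsilon$ satisfy \eqref{nonincr} and \eqref{epsipsi}, and let $u\in\mathcal B_{\psi,\varepsilon}$. Then
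\begin{equation}\label{mainlil}
\limsup_{y\to0}\frac{\displaystyle\Big|u(x,y)-\int_y^1t\Delta u(x,t)\,dt\Big|}{\sqrt{\Psi(y)\log\log\Psi(y)}}\le 15
\end{equation}
for almost every $x\in\R^d$.
\end{theorem}

The proof in \cite{LN} follows Makarov's martingale method. A dyadic martingale is built from boundary limits of averages over cubes. Vertical and horizontal oscillation estimates are used to compare it with $u$ and to bound its quadratic variation, and the LIL for martingales is then invoked. Here we work directly with the function in the numerator of \eqref{mainlil},
\begin{equation}\label{w}
w(x,y)=u(x,y)-\int_y^1t\Delta u(x,t)\,dt .
\end{equation}
Its vertical derivative is the divergence of $y\nabla u$. This allows us to write down a vector field with non-negative divergence whose flux controls the maximum of $\exp(\lambda w-18\lambda^2\Psi)$ on vertical segments. Theorem \ref{main} follows by optimizing in $\lambda$. The only tools are the almost everywhere differentiability of Lipschitz functions and the divergence theorem for Lipschitz fields.

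\medskip

Two comments are in order.

1. Condition \eqref{average} makes $\psi$ integrable and doubling. In \cite{LN}, integrability serves to define the martingale and doubling to pass between dyadic scales. Neither property is needed here. Taking $\psi\equiv\varepsilon\equiv B$, one recovers Theorem \ref{mak} with constant $15B$. We have not tried to optimize the constant.

\medskip

2. Several ingredients are borrowed. The function $w$ comes from \cite{LN}; identity \eqref{div} below is a pointwise form of the Green formula in their Lemma 2.2, and the bound for $\nabla_xw$ is essentially contained in their Lemma 2.3. The combination $e^M+e^{2Z-M}$ in our Lemma \ref{runmax} is the expression $f(S)-f'(S)(S-N)$ of Az\'ema and Yor \cite{AY}, with $N=e^{2Z}$, $S=e^{2M}$ and $f(S)=2\sqrt S$. Expressions of this kind give pathwise proofs of Doob's inequalities \cite{ABPST}. Integrating over a truncated cone to discard the lateral flux is the usual device in energy estimates for the wave equation. The last step imitates the proof of the LIL for Brownian motion in \cite{McK}. Finally, for analytic Bloch functions a proof without martingales is classical: it combines Hardy's identity for integral means with the Hardy--Littlewood maximal theorem \cite[Chapter 8]{P}.

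\medskip

Two elementary lemmas are collected in section 2. Section 3 contains the exponential estimate, from which Theorem \ref{main} is deduced in section 4.

\section{Preliminary results}

From now on, $u$, $\psi$ and $\varepsilon$ are as in Theorem \ref{main}, and $w$ is the $C^1$ function defined by \eqref{w}. We write $D_r=\{x\in\R^d:|x|\le r\}$ and fix $R>0$. The operators $\nabla$ and $\dive$ act on all $d+1$ variables. Put $F=y\nabla u$. Then, for $0<y\le1$,
\begin{equation}\label{div}
\partial_yw=\partial_yu+y\Delta u=\dive F,\qquad |F|\le\psi(y).
\end{equation}
The hypothesis on $\nabla\Delta u$ enters only through the following gradient bound.

\begin{lem}\label{gradient}
There exists $y_0\in(0,1)$ such that
\begin{equation}\label{grad}
y|\nabla w(x,y)|\le3\psi(y),\qquad x\in D_{R+1},\ 0<y\le y_0 .
\end{equation}
\end{lem}

\begin{proof}
Choose $y_0$ so that $y_0^2|\Delta u(x,1)|\le\psi(1)/2$ for all $x\in D_{R+1}$. By \eqref{nonincr} and \eqref{epsipsi}, we have $|\nabla\Delta u(x,t)|\le\psi(y)t^{-3}$ for $y\le t\le1$. Hence, if $x\in D_{R+1}$ and $0<y\le y_0$,
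\begin{gather*}
y\Big|\int_y^1t\,\nabla_x\Delta u(x,t)\,dt\Big|\le y\psi(y)\int_y^1\frac{dt}{t^2}\le\psi(y),\\
y^2|\Delta u(x,y)|\le y^2|\Delta u(x,1)|+y^2\psi(y)\int_y^1\frac{dt}{t^3}\le\psi(y).
\end{gather*}
Since $\nabla w=\nabla u+\big(-\int_y^1t\,\nabla_x\Delta u\,dt,\ y\Delta u\big)$, we obtain \eqref{grad}.
\end{proof}

We keep this $y_0$ fixed. The second lemma deals with maxima over vertical segments.

\begin{lem}\label{runmax}
Let $0<s<y_0$ and let $Z$ be a Lipschitz function on $D_{R+1}\times[s,y_0]$ with $|\nabla Z(x,y)|\le g(y)$ almost everywhere, where $g$ is non-increasing on $[s,y_0]$. Define
\begin{equation}\label{MV}
M(x,y)=\max_{y\le t\le y_0}Z(x,t),\qquad V=e^{2Z-M}.
\end{equation}
Then $M$ and $V$ are Lipschitz, $V\le e^M$, and almost everywhere
\begin{equation}\label{cancel}
|\nabla V|\le 3g(y)V,\qquad \partial_y(e^M+V)=2V\partial_yZ .
\end{equation}
\end{lem}

\begin{proof}
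Let $s\le a<y_0$. On the convex set $D_{R+1}\times[a,y_0]$, the function $Z$ is $g(a)$-Lipschitz. So is $M$, being the maximum over $t\in[a,y_0]$ of the functions $Z(x,\max\{y,t\})$. Letting $a\uparrow y$, and recalling that $g$ has at most countably many discontinuities, we get $|\nabla M|\le g(y)$ almost everywhere. Since $\nabla V=V(2\nabla Z-\nabla M)$, the first part of \eqref{cancel} follows.

Next, $Z\le M$ gives $V\le e^M$, and the chain rule gives
$$
\partial_y(e^M+V)=(e^M-V)\,\partial_yM+2V\partial_yZ .
$$
Where $Z=M$ we have $V=e^M$. Where $Z<M$, the function $M(x,\cdot)$ is locally constant. In both cases the first term on the right vanishes.
\end{proof}

\section{An exponential estimate}

The next lemma is the main step of the proof.

\begin{lem}\label{exp}
For every $\lambda>0$,
\begin{equation}\label{expest}
\int_{D_R}\ \sup_{0<y\le y_0}e^{\lambda w(x,y)-18\lambda^2\Psi(y)}\,dx\le3\int_{D_{R+1}}e^{\lambda w(x,y_0)}\,dx .
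\end{equation}
\end{lem}

\begin{proof}
Put $Z=\lambda w-18\lambda^2\Psi$. This function is locally Lipschitz, $Z\le\lambda w$, and, at the heights where $\psi$ is continuous,
\begin{equation}\label{Zy}
\partial_yZ=\lambda\,\partial_yw+18\lambda^2\frac{\psi^2(y)}{y}.
\end{equation}

We first discard the heights at which $\lambda\psi$ is large. Let $\sigma$ be the supremum of those $y\in(0,y_0]$ with $6\lambda\psi(y)>1$, and $\sigma=0$ if there are none. If $0<y<\sigma$, then $6\lambda\psi(y)>1$ by \eqref{nonincr}, so \eqref{grad} and \eqref{Zy} give $\partial_yZ\ge0$. Thus heights below $\sigma$ do not affect the supremum in \eqref{expest}. If $\sigma=y_0$, we are done. Otherwise, by monotone convergence as $s\downarrow\sigma$, it suffices to prove \eqref{expest} with the supremum restricted to $[s,y_0]$, where $\sigma<s<y_0$.

On $D_{R+1}\times[s,y_0]$ we have $6\lambda\psi\le1$. Therefore, by \eqref{grad},
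$$
|\nabla Z|\le\frac{3\lambda\psi(y)+18\lambda^2\psi^2(y)}{y}\le\frac{6\lambda\psi(y)}{y}
$$
almost everywhere, and Lemma \ref{runmax} applies with $g(y)=6\lambda\psi(y)/y$. Let $M$ and $V$ be given by \eqref{MV}, let $\mathbf e=(0,\dots,0,1)\in\R^{d+1}$, and consider the Lipschitz vector field
$$
X=(e^M+V)\,\mathbf e-2\lambda VF .
$$
By \eqref{cancel}, \eqref{Zy} and \eqref{div}, almost everywhere
\begin{align*}
\dive X&=2V\big(\partial_yZ-\lambda\dive F\big)-2\lambda\,\nabla V\cdot F\\
&\ge 36\lambda^2V\,\frac{\psi^2(y)}{y}-2\lambda\cdot\frac{18\lambda\psi(y)}{y}\,V\cdot\psi(y)=0 .
\end{align*}
Write $X=(X',X_{d+1})$ with $X'\in\R^d$. Since $|2\lambda VF|\le V/3$ and $V\le e^M$,
\begin{equation}\label{cone}
|X'|\le e^M\le X_{d+1}\le3e^M .
\end{equation}

Now apply the divergence theorem to $X$ in the truncated cone
$$
\{(x,y):\ s<y<y_0,\ |x|<R+y\}.
$$
The outward normal on the lateral boundary is $(x/|x|,-1)/\sqrt2$, so by \eqref{cone} the flux through that part is non-positive. As the total flux is non-negative,
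$$
\int_{D_{R+s}}X_{d+1}(x,s)\,dx\le\int_{D_{R+y_0}}X_{d+1}(x,y_0)\,dx .
$$
Using \eqref{cone} once more, together with $M(x,y_0)=Z(x,y_0)\le\lambda w(x,y_0)$, we conclude that
$$
\int_{D_R}e^{M(x,s)}\,dx\le3\int_{D_{R+1}}e^{\lambda w(x,y_0)}\,dx ,
$$
which is the required estimate.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Since $R$ is arbitrary and $u$ may be replaced by $-u$, it is enough to bound $w(x,y)$ from above for almost every $x\in D_R$. For $k=1,2,\dots$, put $\lambda_k=2^{-k}$ and
$$
G_k(x)=\sup_{0<y\le y_0}e^{\lambda_kw(x,y)-18\lambda_k^2\Psi(y)} .
$$
By Lemma \ref{exp}, the integrals $\int_{D_R}G_k$ are bounded independently of $k$. Hence $\sum_kk^{-2}G_k(x)<\infty$ for almost every $x\in D_R$. Fix such a point $x$. For all large $k$ we have $G_k(x)\le k^2$, that is,
\begin{equation}\label{lines}
w(x,y)\le18\lambda_k\Psi(y)+\frac{2\log k}{\lambda_k},\qquad 0<y\le y_0 .
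\end{equation}

Note that $\Psi(y)\ge\psi^2(1)\log(1/y)\to\infty$ as $y\to0$. For small $y$, write $\Psi=\Psi(y)$ and $L=\log\log\Psi$, and choose $k=k(y)$ so that
$$
\lambda_k=\frac{\theta}{3}\sqrt{\frac{L}{\Psi}}\qquad\text{with}\quad\frac12<\theta\le1 .
$$
Then $k\to\infty$ as $y\to0$. Moreover, once $L\ge36$ we have $4^k<36\Psi/L\le\Psi$, and so $\log k\le L$. Thus, for all sufficiently small $y$, \eqref{lines} yields
$$
w(x,y)\le6\Big(\theta+\frac1\theta\Big)\sqrt{\Psi L}\le15\sqrt{\Psi(y)\log\log\Psi(y)} .
$$
This proves \eqref{mainlil}.
\end{proof}

\end{document}
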